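# An eleven-dimensional superstring action with full super-Poincaré symmetry and no extra zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local covariant action for a closed superstring in any dimension $D\ge3$, including $D=11$. It is invariant under the standard super-Poincaré transformations, and its dynamics is free. For $D=11$ the physical fields are nine bosons and sixteen chiral fermions of positive norm. All 32 supercharges are present and close on the momentum, and the auxiliary fields leave no zero modes. For $D=3,4,6,10$ the model is equivalent to the Green–Schwarz superstring. The results are classical and concern strings of nonzero mass. We show that the restriction on the mass is necessary: with this field content the supercharges can be regular at the massless configuration only if $D=3,4,6,10$.

**Keywords:** eleven-dimensional superstring, second class constraints, $\kappa$-symmetry.

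## 1. Introduction

Eleven-dimensional supersymmetry appears in the strong coupling limit of type IIA string theory [1], and it is natural to ask whether a string can carry it. The Green–Schwarz (GS) action [2] does not provide such a string. Both its supersymmetry and the $\kappa$-symmetry that makes it solvable depend on the identity

$$
\eta_{\mu\nu}\,\gamma^\mu_{\alpha(\beta}\gamma^\nu_{\gamma\delta)}=0, \tag{1}
$$

where $\gamma^\mu$ are the symmetric Dirac matrices of the supersymmetry algebra. This identity holds for minimal spinors in $D=3,4,6,10$, the string entries of the brane scan [3].

Several attempts have been made to go beyond the GS action. Curtright's $D=11$ model [4] has additional propagating fields. Siegel's subcritical superstring [5] dispenses with $\kappa$-symmetry but adds a Liouville mode. The models of Refs. [6–8] replace the super-Poincaré algebra by a different one. For long strings carrying only Goldstone fields, Cooper et al. [9] found tree-level integrability only where a GS action exists.

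The work closest to ours is that of Deriglazov and Galajinsky [10]. Their idea, which we adopt, is to let the action impose second class constraints resembling a $\kappa$-gauge. They add to the GS action the condition $\Lambda_\mu\gamma^\mu\theta=0$, with an auxiliary null vector $\Lambda$, and obtain free dynamics in any dimension. Two problems remain in their model.

First, the constant mode of $\Lambda$ and its conjugate are physical. Berkovits [11] showed that, as a result, the model is inequivalent to the GS string even in $D=10$. He credits a similar observation to Gates. Second, only half of the supersymmetry survives [8]. The transformations $\delta\theta\sim\Lambda_\mu\Gamma^\mu\epsilon$ have 16 effective parameters and close on translations along $\Lambda$ only.

This paper solves both problems. Let $D\ge3$, and let $\theta$ be a real spinor with $2s$ components, so that $s=16$ for $D=11$. We give a local, reparametrization invariant action for a closed string with timelike total momentum $P$, and prove the following.

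1. It is invariant off shell under the Poincaré group and the ordinary supersymmetry
$$
\delta\theta=\epsilon,\qquad \delta x^\mu=i\epsilon\gamma^\mu\theta . \tag{2}
$$
The $2s$ charges obey $\{Q_\alpha,Q_\beta\}=2iP_\mu\gamma^\mu_{\alpha\beta}$.
2. Its evolution equations reduce to $\partial_+\partial_-x=0$ and $\partial_-\theta=0$.
3. In each light-cone chart, its physical phase space is canonically equivalent to that of a string with $D-2$ free transverse bosons and $s$ free chiral fermions of positive norm. There are no other degrees of freedom.
4. When Eq. (1) holds, the model is the $N=1$ GS string in a super-Poincaré invariant $\kappa$-gauge.

To our knowledge, no earlier action has properties 1–3 outside $D=3,4,6,10$.

The construction refers the fermionic constraint to data supplied by the string itself. We replace $\Lambda$ by the direction of $P$, as in Rohrlich's gauge for the bosonic string [12]. We also measure $\theta$ from its energy-weighted mean $\zeta$, and use $\zeta$ as the base point of the Wess–Zumino term. That term is then exactly supersymmetric whether or not Eq. (1) holds.

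The result has two limitations. First, the auxiliary fields are solved for by integrals around the string, so the reduced brackets are not local in $\sigma$ and require $P^2<0$. This is why there is no conflict with Ref. [9]. We prove that the singularity at zero mass cannot be avoided. Second, the theory is classical, and we show that ordinary Fock quantization does not preserve its $D=11$ supersymmetry.

Section 2 introduces the auxiliary variables, and Sec. 3 the action. The equations of motion are solved in Sec. 4, and canonical free fields are constructed in Sec. 5. Section 6 compares the model with the GS string. Section 7 treats the super-Poincaré algebra and the massless limit. Spinor conventions are in the Appendix.

## 2. Auxiliary variables without zero modes

The signature is $(-,+,\dots,+)$ and the tension is one. Fields are smooth and $2\pi$-periodic in $\sigma$, and $\oint$ means $\int_0^{2\pi}d\sigma$. We write

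$$
\langle\theta,\eta\rangle^\mu=i\theta\gamma^\mu\eta=-\langle\eta,\theta\rangle^\mu,\qquad 
\hat v=-v_\mu\gamma^\mu,\qquad 
\check v\hat w+\check w\hat v=-2v\cdot w . \tag{3}
$$

The matrix $\check v$ is the companion of $\hat v$ with upper spinor indices (see the Appendix).

Fields take values in a Grassmann algebra with an arbitrary finite number of generators. The *body* of a quantity is its part of degree zero, and its *order* is the lowest degree it contains. An iteration that raises the order therefore terminates. A variation has the same parity as its field, so differential forms obey the ordinary sign rules. Inequalities and causal properties refer to bodies.

The extra modes of Ref. [10] come from the term $\Lambda\varepsilon^{ab}\partial_aA_b$. It makes $\Lambda$ constant, but its time derivative also gives $\Lambda$ a conjugate variable. We need terms without time derivatives. To write them covariantly we use an auxiliary scalar $T$, in the manner of Pasti, Sorokin and Tonin [13]. Its gradient vanishes nowhere, and its level curves are spacelike circles. Put $\mathcal D=\varepsilon^{ab}\partial_aT\,\partial_b$ with $\varepsilon^{01}=1$. For scalars $\lambda,v,y$ and a density $\rho$, consider

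$$
\text{(a)}\ \int d^2\sigma\,\lambda\,\mathcal Dv,\qquad\qquad 
\text{(b)}\ \int d^2\sigma\,\lambda\,(\rho-\mathcal Dy), \tag{4}
$$

where $\lambda$ and $y$ occur nowhere else in the action. In coordinates with $\tau=T$ one has $\mathcal D=\partial_\sigma$.

Term (a) imposes $v=v(\tau)$. The equations for the nonconstant modes of $v$ only determine $\lambda'$, and the mean of $\lambda$ is absent from the action. So (a) is equivalent to restricting $v$ to a function of $\tau$.

In (b), the $y$ equation gives $\lambda=\lambda(\tau)$. The $\lambda$ equation determines $y'$ and requires $\oint\rho=0$. The mean of $y$ is absent from the action. So (b) is equivalent to $\int d\tau\,\lambda(\tau)\oint\rho$.

We shall use these terms to impose conditions on a vector $u(\tau)$ and a spinor $\zeta(\tau)$. The first condition is

$$
P+(u\cdot P)\,u=0 . \tag{5}
$$

Suppose $P^0>0$ and $u^0>0$. Then $u\cdot P$ is invertible, and contraction with $u$ gives $u^2=-1$. Hence $u=P/M$, where $M=\sqrt{-P^2}>0$.

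Next let $\ell(\sigma)$ be null with $\ell^0>0$, and let $L=\oint\ell$ be timelike. With $\vartheta=\theta-\zeta$, the remaining conditions are

$$
\check\ell\,\hat P\,\vartheta=0,\qquad \oint\hat\ell\,\vartheta=0 . \tag{6}
$$

Their solutions correspond one-to-one to the fields $\xi=\hat\ell\theta$ subject to $\check\ell\xi=0$, by the formulas

$$
\zeta=\hat L^{-1}\oint\xi,\qquad 
\vartheta=\frac{\check P\,(\xi-\hat\ell\zeta)}{-2P\cdot\ell}. \tag{7}
$$

Indeed, the second equation in (6) gives $\zeta$. The first gives $\check P\hat\ell\vartheta=-2(P\cdot\ell)\vartheta$, and hence $\vartheta$. Conversely, if $\check\ell\xi=0$, then Eq. (7) gives $\hat\ell\vartheta=\xi-\hat\ell\zeta$ and $\check\ell\hat P\vartheta=0$, so Eq. (6) holds.

Since $\check\ell$ has rank $s$, the field $\xi$ has $s$ independent components. Neither $u$ nor $\zeta$ is an independent variable.

## 3. The action and its local symmetries

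Define the worldsheet forms

$$
\Pi=dx-\langle\theta,d\theta\rangle,\qquad J=\langle\vartheta,d\vartheta\rangle,\qquad K=\langle\vartheta,d\zeta\rangle, \tag{8}
$$

$$
B=\Pi\wedge(J+2K)+\tfrac23\,J\wedge K , \tag{9}
$$

with vector indices contracted in the wedge products. Let $p^a_\mu$ be a worldsheet vector density, and set

$$
\ell=\partial_aT\,(p^a+\varepsilon^{ab}\Pi_b),\qquad r=\partial_aT\,(p^a-\varepsilon^{ab}\Pi_b). \tag{10}
$$

The action is

$$
\boxed{\begin{aligned}
S={}&\int d^2\sigma\Big[p^a\cdot\Pi_a+\frac{g_{ab}}{2\sqrt{-g}}\,p^a\cdot p^b\Big]+\int B\\
&+\int d^2\sigma\Big[\lambda_1\cdot\mathcal Du+\lambda_2\cdot\big(r+(u\cdot r)u-\mathcal Dy\big)\\
&\qquad\qquad+i\lambda_3\mathcal D\zeta+i\lambda_4\big(\hat\ell\vartheta-\mathcal D\chi\big)+i\lambda_5\,\check\ell\,\hat u\,\vartheta\Big].
\end{aligned}} \tag{11}
$$

Here $u,y,\lambda_1,\lambda_2$ are spacetime vectors, and $\zeta,\chi,\lambda_3,\lambda_4,\lambda_5$ are anticommuting spinors. All are worldsheet scalars. We work on the branch $\ell^0,r^0,u^0>0$.

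The first bracket is the first-order form of the usual kinetic term. The form $B$ is the Wess–Zumino term, and at $\zeta=0$ it equals the GS expression $dx\wedge\langle\theta,d\theta\rangle$. The multipliers impose Eqs. (5) and (6).

The action is invariant under reparametrizations and Weyl transformations. It is also invariant under shifts of $y,\chi,\lambda_1,\lambda_3$ by arbitrary functions of $T$. Because $dT\neq0$, the Noether identity for reparametrizations makes the $T$ equation a consequence of the others. We may therefore put $T=\tau$ in the action.

Then $p^1$ occurs only in the first bracket. Write $p=p^0$ and $h_{ab}=g_{ab}/\sqrt{-g}$. Eliminating $p^1$ turns that bracket into

$$
p\cdot\Pi_\tau-\tfrac14N_+\ell^2-\tfrac14N_-r^2,\qquad N_\pm=\frac{1\pm h_{01}}{h_{11}} . \tag{12}
$$

We next eliminate the terms of type (4), after which $u,\zeta,\lambda_2,\lambda_4$ depend on $\tau$ alone. Change variables to

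$$
X=x-\langle\zeta,\theta\rangle,\qquad \mathcal P=p+J_\sigma ,
$$

and abbreviate $A=\mathcal P+X'$ and $E=dX-\langle\zeta,d\zeta\rangle$. One finds $\Pi=E-2K-J$, and hence $B=E\wedge(J+2K)+\frac23J\wedge K$. Since $K_\sigma=0$ and $E_\sigma=X'$,

$$
\ell=A-2J_\sigma,\qquad r=\mathcal P-X',\qquad P\equiv\oint\mathcal P=\oint r=\oint A, \tag{13}
$$

$$
p\cdot\Pi_\tau+B_{\tau\sigma}=\mathcal P\cdot E_\tau-(\ell+J_\sigma)\cdot J_\tau-\big(2\ell+\tfrac83J_\sigma\big)\cdot K_\tau .
$$

In terms of $z=(X,\mathcal P,\vartheta,\zeta)$ the action becomes

$$
S=\int d\tau\Big[\Theta(\dot z)-H_N+\lambda_2\cdot\big(P+(u\cdot P)u\big)+i\lambda_4\oint\hat\ell\vartheta+i\oint\lambda_5\check\ell\hat u\vartheta\Big], \tag{14}
$$

where

$$
H_N=\tfrac14\oint(N_+\ell^2+N_-r^2),\qquad \Theta=\oint\mathcal P\cdot\delta X+\Theta_F, \tag{15}
$$

$$
\Theta_F=-\oint\Big[(\ell+2J_\sigma)\cdot\langle\zeta,\delta\zeta\rangle+(\ell+J_\sigma)\cdot\langle\vartheta,\delta\vartheta\rangle+\big(2\ell+\tfrac83J_\sigma\big)\cdot\langle\vartheta,\delta\zeta\rangle\Big]. \tag{16}
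$$

As in Ref. [10], the fermionic constraint is reducible. This gives Eq. (14) the local symmetry $\delta\lambda_5=\hat\ell\eta$, $\delta N_+=-4i\eta\hat u\vartheta$, which leaves $z$ fixed.

## 4. Analysis of the dynamics

The multipliers in Eq. (14) set $u=P/M$ and confine $z$ to the surface

$$
\Sigma:\qquad \ell^2=r^2=0,\qquad \check\ell\hat P\vartheta=0,\qquad\oint\hat\ell\vartheta=0,\qquad P^2<0 . \tag{17}
$$

Let $\omega=d\Theta$. A variation tangent to $\Sigma$, with $u=P/M$ maintained, changes only the first term of Eq. (14). Every solution therefore satisfies

$$
\omega(U,\dot z)=0\quad\text{for all }U\text{ tangent to }\Sigma . \tag{18}
$$

To solve the model we must find the null directions of $\omega$ on $\Sigma$.

For a pair of even functions $f=(f_+,f_-)$ on the circle, define a vector field $V_f$ by

$$
\delta X=\tfrac12(f_+A+f_-r),\qquad \delta\mathcal P=\tfrac12(f_+A-f_-r)',\qquad\delta\vartheta=f_+\vartheta',\qquad\delta\zeta=0 . \tag{19}
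$$

It gives

$$
\delta A=(f_+A)',\quad\delta J_\sigma=(f_+J_\sigma)',\quad\delta\ell=(f_+\ell)',\quad\delta r=-(f_-r)',\quad\delta P=0 . \tag{20}
$$

Thus $V_f$ is tangent to $\Sigma$. On the variables entering $\Theta_F$ it acts as a reparametrization of the circle, so it leaves $\Theta_F$ invariant. Cartan's formula then gives

$$
d\Theta_F(\,\cdot\,,V_f)=d\big[\Theta_F(V_f)\big]=-d\oint f_+(\ell+J_\sigma)\cdot J_\sigma .
$$

The first term of $\Theta$ contributes $d\oint\frac14(f_+A^2+f_-r^2)$. Since $\frac14A^2-(\ell+J_\sigma)\cdot J_\sigma=\frac14\ell^2$, we obtain

$$
\omega(\,\cdot\,,V_f)=dH_f , \tag{21}
$$

with $f$ held fixed in $dH_f$. This holds for all $z$ and does not use Eq. (1). As $H_f$ vanishes on $\Sigma$, each $V_f$ is a null direction.

We now prove, in three steps, that *there are no other null directions*.

**The tangent space.** The vectors $L$ and $P$ have the same body, so Eq. (7) applies on $\Sigma$. A point of $\Sigma$ is thus specified by the mean of $X$, the spatial vectors $\vec\ell(\sigma)$ and $\vec r(\sigma)$, and $\xi(\sigma)\in\ker\check\ell$. The only further condition is that the string closes:

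$$
2\oint X'=\oint(\ell-r+2J_\sigma)=0 . \tag{22}
$$

These $D$ equations are regular. To see this, take at the body all variations with $\ell\cdot\delta\ell=0$. If their integrals $\oint\delta\ell$ did not span $\mathbb R^D$, a nonzero constant vector would be parallel to $\ell(\sigma)$ for every $\sigma$. Then $P$ would be null. We can therefore fix $D$ profiles $\delta\vec\ell$ whose effects on Eq. (22) are independent.

It follows that a tangent vector at the body of $z$, multiplied by a Grassmann monomial, is the leading term of a tangent vector at $z$. To construct that vector, write $\xi=\hat\ell\rho$ with $\rho$ unconstrained, and make at $z$ the given variations of the mean of $X$, of $\vec\ell$, $\vec r$ and of $\rho$. Equation (22) is violated only at higher order. Cancel the leading violation with the fixed profiles, and iterate.

**The form at the body.** At $\vartheta=\zeta=0$ the form $\omega$ has no terms mixing bosons and fermions. By Eq. (16), its fermionic part on $\Sigma$ is

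$$
\omega(U,W)=-2\oint\ell\cdot\langle U_\zeta+U_\vartheta,\,W_\zeta+W_\vartheta\rangle=i\oint\frac{U_\xi^{\,T}W_\xi}{\ell^0}, \tag{23}
$$

where we used $\hat\ell\hat\ell=2\ell^0\hat\ell$. The quadratic form here is positive definite, so there is no fermionic null direction.

Let $W$ be a bosonic null direction at the body. Testing it against translations gives $\oint W_{\mathcal P}=0$, so $W_{\mathcal P}=w'$ with $w$ periodic. Then

$$
\omega(U,W)=\tfrac12\oint\big[U_\ell\cdot(W_X+w)+U_r\cdot(W_X-w)\big].
$$

The test vectors obey $\ell\cdot U_\ell=r\cdot U_r=0$ and $\oint U_\ell=\oint U_r$. Hence there are a constant vector $c$ and functions $f_\pm$ such that

$$
W_X+w+c=f_+\ell,\qquad W_X-w-c=f_-r .
$$

These equations say that $W=V_f$.

**All orders.** Let $W$ be a null direction at an arbitrary point $z\in\Sigma$. Its leading term is tangent to $\Sigma$ at the body. Test $W$ against the vectors constructed in the first step, adjoining one new Grassmann generator for the fermionic ones. The leading term of $W$ is then null at the body, so it has the form $V_f$, with $f$ of the same order as $W$. The difference $W-V_f(z)$ is null by Eq. (21), and its order is higher. Repeating the argument exhausts $W$, which proves the claim.

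In particular, no fermionic gauge symmetry acts on $z$. The fermionic constraints are second class.

Equation (18) now gives $\dot z=V_f$ for some $f(\tau,\sigma)$. Conversely, by Eq. (21), any curve in $\Sigma$ with $\dot z=V_f$ solves all the equations of (14) if we take

$$
N_\pm=f_\pm,\qquad\lambda_2=\lambda_4=\lambda_5=0 . \tag{24}
$$

Any other multipliers $(N,\lambda)$ for the same curve differ from these by a solution of a linear homogeneous equation with no $\tau$ derivatives. The difference can be multiplied by an arbitrary function of $\tau$, so it is gauge freedom. It does not change the body of the metric. Indeed, the body of the $u$ equation is $\lambda_2=(\lambda_2\cdot u)u$, which forces $\lambda_2=0$ and hence $N=f$ at the body. Thus the multipliers carry no degrees of freedom, and we may adopt Eq. (24).

The null one-forms of the metric are $d\sigma+N_+d\tau$ and $N_-d\tau-d\sigma$. The equation $\dot z=V_N$ says that $\zeta$ is constant, that $\dot\theta=N_+\theta'$, and that

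$$
dX=\tfrac12A\,(d\sigma+N_+d\tau)+\tfrac12r\,(N_-d\tau-d\sigma)
$$

with each of the two terms closed. In null coordinates $\sigma^\pm$, and in terms of $x=X+\langle\zeta,\theta\rangle$, the complete system is therefore

$$
\partial_+\partial_-x=0,\qquad\partial_-\theta=0, \tag{25}
$$

$$
\Pi_+^2=\Pi_-^2=0,\qquad\check\Pi_+\hat P(\theta-\zeta)=0,\qquad\int d\sigma^+\,\hat\Pi_+(\theta-\zeta)=0 . \tag{26}
$$

Here $P=2\int d\sigma^+\partial_+x$, and both integrals run once around the string. Equations (26) are conditions on initial data and are preserved by the free equations (25).

The field $T$ does not appear in Eqs. (25) and (26). Reversing the steps above, any allowed $T$ extends a solution of these equations to a solution of the action (11). So $T$ is pure gauge too, and the physical phase space is $\Sigma$ modulo the flows $V_f$.

## 5. Canonical free fields

The variables of Sec. 4 obey free equations, but their brackets are not yet canonical. We make them so by Moser's method [14]. Related normal forms for finite-dimensional supermanifolds are due to Rothstein [15].

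Fix a null vector $n=(1,\vec n)$, and let $\psi(\sigma)$ be a periodic spinor with $\hat n\psi=0$. It has $s$ components. The free string with fields $(X,\mathcal P,\psi)$ has symplectic potential and constraints

$$
\Theta_0=\oint\Big(\mathcal P\cdot\delta X+\tfrac i2\psi\,\delta\psi\Big),\qquad 
H^0_f=\oint\Big[f_+\Big(\tfrac14A^2+\tfrac i2\psi\psi'\Big)+\tfrac14f_-r^2\Big]. \tag{27}
$$

The constraints generate Eq. (19) on $X$ and $\mathcal P$, together with $\delta\psi=f_+\psi'+\frac12f_+'\psi$. We again call this field $V_f$. We shall show that, where $P^2<0$ and $n\cdot\ell<0$, our model is canonically equivalent to (27).

First we express $\vartheta$ and $\zeta$ in terms of $(X,\mathcal P,\psi)$, without imposing $\ell^2=0$. Put

$$
k=\ell-\frac{\ell^2}{2n\cdot\ell}\,n,\qquad\xi=\frac{\hat k\,\psi}{\sqrt{-2n\cdot k}} . \tag{28}
$$

The vector $k$ is null. We work on the open set where $n\cdot A<0$ and where $P$ and $\oint k$ are future timelike. Define $\vartheta$ and $\zeta$ by Eq. (7) with $k$ in place of $\ell$. Since $\ell=A-2J_\sigma$, this definition is implicit. Iteration from $\ell=A$ raises the order of the error at each step and gives a unique solution.

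By uniqueness, the resulting map commutes with $V_f$. It takes the set $\ell^2=r^2=0$ bijectively onto the part of $\Sigma$ with $n\cdot\ell<0$. The inverse is $\psi=\check n\xi/\sqrt{-2n\cdot\ell}$.

Let $\Theta_1$ be the pull-back of $\Theta$, with $\ell$ replaced by $k$ in Eq. (16). The replacement changes nothing on $\Sigma$. The calculation leading to Eq. (21) shows that the generator of $V_f$ for $d\Theta_1$ is

$$
H^1_f=\tfrac14\oint\Big[f_+\,\ell^2\Big(1+\frac{2n\cdot J_\sigma}{n\cdot\ell}\Big)+f_-r^2\Big]. \tag{29}
$$

These generators vanish precisely when $\ell^2=r^2=0$.

Now consider $\beta=\Theta_1-\Theta_0$. It is invariant under $V_f$ and under translations. To lowest degree in $\psi$, the vector $k$ depends on $A$ only, and $\oint\hat k\vartheta=0$ identically. For a variation of $\psi$ alone, the leading part of $\Theta_1$ is therefore

$$
-\oint k\cdot\langle\theta,\delta\theta\rangle=i\oint\theta\hat k\,\delta\theta=\tfrac i2\oint\psi\,\delta\psi .
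$$

The last equality follows from $\hat k\theta=\xi$ and Eq. (A4). This term cancels in $\beta$, leaving

$$
\beta=\oint(b\cdot\delta A+\nu\,\delta\psi),\qquad b=O(\psi^2),\quad\nu=O(\psi^3). \tag{30}
$$

In particular, every coefficient of $d\beta$ vanishes at $\psi=0$.

For $0\le t\le1$ put $\omega_t=d\Theta_0+t\,d\beta$, and define a vector field $Y_t$ by

$$
\omega_t(Y_t,\,\cdot\,)=-\beta . \tag{31}
$$

This equation can be solved although the phase space is infinite-dimensional. At each degree in $\psi$, all our expressions are built by finitely many algebraic operations, $\sigma$ derivatives and integrals over the circle. After integration by parts, their variations have smooth coefficients of the same kind. The form $\omega_0$ is inverted algebraically on such one-forms. We can therefore iterate

$$
\omega_0(Y_t,\cdot)=-\beta-t\,d\beta(Y_t,\cdot),
$$

and each correction has higher degree in $\psi$ than the previous one.

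The resulting $Y_t$ is at least quadratic in $\psi$. Its flow $\varphi_t$ is given by a terminating Picard iteration. It is invertible and leaves bodies fixed.

The generator of $V_f$ for $\omega_t$ is $H^t_f=H^0_f+t\beta(V_f)$. Hence $dH^t_f(Y_t)=\omega_t(Y_t,V_f)=-\beta(V_f)$, and

$$
\frac{d}{dt}\varphi_t^*\omega_t=\varphi_t^*(d\beta-d\beta)=0,\qquad 
\frac{d}{dt}\varphi_t^*H^t_f=\varphi_t^*\big(\beta(V_f)-\beta(V_f)\big)=0 . \tag{32}
$$

The same argument for translations shows that $\varphi_t$ preserves $P$. Thus $\varphi_1$ identifies the symplectic form, constraints and momentum of our model with those of (27), as claimed.

Where also $n\cdot r<0$, we can impose the light-cone gauge $n\cdot X'=n\cdot\mathcal P'=0$ in (27). What remains are the usual centre-of-mass variables, $D-2$ transverse bosons, and the $s$ fermions $\psi$ with canonical brackets. The zero modes of the constraints give

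$$
M^2=8\pi\mathcal N_L=8\pi\mathcal N_R,\qquad
\mathcal N_L=\oint\Big(\tfrac14\tilde A_\perp^2+\tfrac i2\psi\psi'\Big),\qquad\mathcal N_R=\tfrac14\oint\tilde r_\perp^2, \tag{33}
$$

where a tilde removes the mean.

For $D\ge4$ these charts cover all of $\Sigma$. The directions of $\vec\ell$ and $\vec r$ trace two smooth curves, which cannot fill $S^{D-2}$, so a suitable $\vec n$ always exists. For $D=11$ the fields are the nine bosons and sixteen fermions of Ref. [10], without its additional zero modes. The vector $n$ only labels a chart.

## 6. The Wess–Zumino term and the Green–Schwarz string

In this section only, assume Eq. (1). With $j=\langle\theta,d\theta\rangle$ it says that $j\wedge dj=0$. The GS two-form $B_{GS}=dx\wedge j$ then obeys the familiar relation [16]

$$
dB_{GS}=-\Pi\wedge dj .
$$

Join the superspace points $(X,\zeta)$ and $(x,\theta)$ by the path $x_t=X+t\langle\zeta,\vartheta\rangle$, $\theta_t=\zeta+t\vartheta$. Along it,

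$$
\Pi(\partial_t)=0,\qquad\Pi=E-2tK-t^2J,\qquad dj(\partial_t,\cdot)=2(K+tJ).
$$

The homotopy formula gives, up to an exact form,

$$
B_{GS}(x,\theta)-B_{GS}(X,\zeta)=2\int_0^1dt\,(E-2tK-t^2J)\wedge(K+tJ)=B . \tag{34}
$$

This is the origin of the coefficients in Eq. (9).

When $\zeta'=0$, the $\tau\sigma$ component of $B_{GS}(X,\zeta)$ is $-X'\cdot\langle\zeta,\dot\zeta\rangle$, whose integral around the string vanishes. Moreover, on $\Sigma$ the spinor $\zeta$ is determined by $(x,p,\theta)$. So $\Sigma$ is a submanifold of the GS constraint surface $\ell^2=r^2=0$, and $\omega$ is the restriction of the GS presymplectic form.

The gauge transformations of the GS string [2] are the $V_f$ and the $\kappa$-transformations

$$
\delta\theta=\check\ell\kappa,\qquad\delta x=\langle\theta,\delta\theta\rangle,\qquad\delta r=0 . \tag{35}
$$

Take any GS configuration with $P^2<0$ and $\ell^0,r^0>0$. Compute $\zeta[\xi]$ and $\vartheta[\xi]$ from $\xi=\hat\ell\theta$ by Eq. (7), and put

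$$
G=\theta-\zeta[\xi]-\vartheta[\xi]. \tag{36}
$$

The surface $\Sigma$ is the set $G=0$. Since $\hat\ell G=0$ identically, $G$ lies in the image of $\check\ell$.

Under Eq. (35), $\delta G=\check\ell\kappa$ plus terms of higher order. A transformation with $\check\ell\kappa=-G$ therefore raises the order of $G$, and finitely many such transformations reach $G=0$. By the same formula, no nonzero $\check\ell\kappa$ preserves this condition, while every $V_f$ does.

Thus $G=0$ is an attainable and complete $\kappa$-gauge. It is super-Poincaré invariant, because Eq. (2) shifts $\zeta[\xi]$ by $\epsilon$ and leaves $\vartheta[\xi]$ fixed. For massive closed strings the action (11) is therefore classically equivalent to the GS action, zero modes included. This removes the difficulty raised in Ref. [11].

## 7. Realization of the super-Poincaré algebra

We return to arbitrary $D$. Translations act on $x$ alone, and Lorentz transformations act on each field according to its indices. Supersymmetry acts by

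$$
\delta\theta=\epsilon,\qquad\delta\zeta=\epsilon,\qquad\delta x=\langle\epsilon,\theta\rangle, \tag{37}
$$

with all other fields inert. The quantities $\Pi$, $\vartheta$ and $d\zeta$ are invariant, so every term of the Lagrangian (11) is invariant. The commutator $[\delta_1,\delta_2]$ is the translation by $2\langle\epsilon_2,\epsilon_1\rangle$. No field equation is needed for either statement.

In the variables of Eq. (14), supersymmetry reads $\delta\zeta=\epsilon$, $\delta X=\langle\epsilon,\zeta\rangle$. It preserves $\Theta$ and $\Sigma$, so its generator is $i\epsilon Q=\Theta(\delta_\epsilon z)$. On $\Sigma$ this gives

$$
Q=-2\hat P\zeta-\tfrac83\oint\hat J_\sigma\,\vartheta . \tag{38}
$$

The charge is invariant under every $V_f$, so it is defined on the physical phase space. Only $\zeta$ changes in Eq. (38) under a supersymmetry with parameter $\eta$. Hence $\{i\epsilon Q,i\eta Q\}=\delta_\eta(i\epsilon Q)=-2i\epsilon\hat P\eta$, that is,

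$$
\{Q_\alpha,Q_\beta\}=-2i\hat P_{\alpha\beta}=2iP_\mu\gamma^\mu_{\alpha\beta}. \tag{39}
$$

The matrix $\hat P$ is positive definite, so all $2s$ charges act nontrivially. The Poincaré charges are obtained from the same invariant $\Theta$, so the remaining brackets have their standard form without central terms.

By Sec. 5, these charges can be transported to the free light-cone system (33). That system therefore carries the full super-Poincaré algebra for $M^2>0$, in every dimension. The charges involve inverse powers of the mass through Eq. (7). We now show that this cannot be avoided: *supercharges regular at the massless configuration exist only if $s=D-2$, and hence only if $D=3,4,6,10$.* The argument is a classical version of the Bose–Fermi matching of Ref. [3].

Suppose the system (33) has real, translation invariant charges $Q_\alpha$ that are power series in the zero modes of $\psi$ and the oscillators. Suppose they commute with $\mathcal N_L-\mathcal N_R$ and obey Eq. (39) modulo that constraint. Their brackets can be computed at fixed $n\cdot P$ and $P_\perp=0$.

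Choose a real commuting unit spinor $e$ with $\check ne=0$. Then $e\hat Pe=M^2/|n\cdot P|$, which is quadratic in the oscillators. Expand $e^\alpha Q_\alpha=Q^{(1)}+Q^{(2)}+\cdots$ by degree.

At degree zero, Eq. (39) gives $\{Q^{(1)},Q^{(1)}\}=0$. The fermion bracket is definite, so $Q^{(1)}=0$. At degree two it then gives

$$
\{Q^{(2)},Q^{(2)}\}=-i(c_L\mathcal N_L+c_R\mathcal N_R),\qquad c_L+c_R=\frac{16\pi}{|n\cdot P|}\neq0 . \tag{40}
$$

The odd linear map $q=\{Q^{(2)},\cdot\,\}$ commutes with rigid rotations of $\sigma$. It therefore preserves the span of the first Fourier coefficients of $A_\perp$, $\psi$ and $r_\perp$. By Eq. (40) and the Jacobi identity, $q^2$ acts, up to a common nonzero factor, as $c_L$ on the coefficients of $(A_\perp,\psi)$ and as $-c_R$ on those of $r_\perp$.

These two numbers differ, so $q$ preserves each of the two subspaces. The second is purely bosonic, so $q$ vanishes on it and $c_R=0$. Then $c_L\ne0$, and $q$ is invertible on the first. It exchanges $D-2$ bosons with $s$ fermions, so $s=D-2$. Hurwitz's theorem, recalled in the Appendix, now gives $D=3,4,6,10$.

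At fixed $\Lambda$, the physical sector of Ref. [10] is this same free system with $D=11$ and $s=16$. Its symmetries that are polynomial in the oscillators and leave $\Lambda$ fixed therefore cannot form the full algebra (39).

There is also a quantum obstruction. Quantize (33) for $D=11$ in Fock space, with a massless ground state and $\mathcal N_L=\mathcal N_R$. The first excited level has $2^8\cdot(9+16)\cdot9=57600$ states at each momentum. A massive representation of Eq. (39) needs at least $2^{16}=65536$. This quantization therefore breaks the supersymmetry, and we do not claim to have a quantum theory.

In summary, the action (11) describes a classical closed superstring in any dimension, with the standard super-Poincaré algebra, free dynamics and no extra degrees of freedom. It is equivalent to the GS string on massive configurations whenever the latter exists. For this field content, the restriction to $D=3,4,6,10$ arises when the supercharges are required to be regular at zero mass. It does not constrain classical closed strings of nonzero mass.

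## Appendix

Let $\alpha^I$, $I=1,\dots,D-1$, be real symmetric $2s\times2s$ matrices with $\{\alpha^I,\alpha^J\}=2\delta^{IJ}$. They exist for every $D$, for example as tensor products of the Pauli matrices $\sigma_1,\sigma_3$ and the unit matrix. For $D=11$ take $\sigma_1\otimes\gamma_{(9)}^i$ and $\sigma_3\otimes\mathbf 1$, where $\gamma^i_{(9)}$ are the nine real symmetric $16\times16$ Dirac matrices of $SO(9)$. This gives the 32-component Majorana spinor. We set

$$
\gamma^\mu=(\mathbf 1,\alpha^I),\qquad\hat v=v^0-\vec v\cdot\vec\alpha,\qquad\check v=v^0+\vec v\cdot\vec\alpha . \tag{A1}
$$

Then

$$
\hat v\check w+\hat w\check v=\check v\hat w+\check w\hat v=-2v\cdot w . \tag{A2}
$$

The matrix $\hat v$ maps spinors covariantly to dual spinors, and $\check v$ maps them back. In Eq. (11), $\theta,\zeta,\lambda_4$ are spinors, while $\chi,\lambda_3,\lambda_5$ are dual spinors.

If $v$ is future timelike, $\hat v$ is positive definite. If $\ell$ is null and $\ell^0>0$, then

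$$
\hat\ell+\check\ell=2\ell^0,\qquad\hat\ell\check\ell=\check\ell\hat\ell=0 . \tag{A3}
$$

So $\hat\ell/2\ell^0$ and $\check\ell/2\ell^0$ are complementary projectors. Each has rank $s$, since the $\alpha^I$ are traceless for $D\geq 3$. In particular, $\ker\hat\ell=\operatorname{im}\check\ell$ and $\ker\check\ell=\operatorname{im}\hat\ell$.

Let $n=(1,\vec n)$ be null and $\hat n\psi_1=\hat n\psi_2=0$. The relation $\{\vec n\cdot\vec\alpha,\alpha^I\}=2n^I$ gives

$$
\psi_1\hat v\,\psi_2=-(n\cdot v)\,\psi_1\psi_2 . \tag{A4}
$$

Finally, diagonalize $\alpha^{D-1}$. The other $D-2$ matrices are then off-diagonal, with real $s\times s$ blocks $\rho^i$ obeying $\rho^i\rho^{jT}+\rho^j\rho^{iT}=2\delta^{ij}$. Hurwitz's theorem [17] states that $s$ such matrices of size $s$ exist only for $s=1,2,4,8$.
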